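\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\suc}{succ}
\DeclarePairedDelimiter{\bv}{\lVert}{\rVert}

\begin{document}
\title{A dichotomy for nonamalgamable forcing extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

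\begin{abstract}
We characterize the posets that have nonamalgamable forcing extensions. For finitely many posets in a countable transitive model, either their Boolean completions have a coproduct, which then amalgamates every choice of generics, or the generics can be chosen to code any real. We also address Hamkins's question whether there need be a nontrivial poset whose distinct generics are always mutually generic. Large cardinals imply that there is one, and so do CH and Martin's axiom, but consistently there is no ccc example.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countable transitive model \(M\) of ZFC. Its \emph{generic multiverse} consists of the models that can be reached from \(M\) by passing finitely many times to a forcing extension or to a ground. This collection is not directed upwards, and this paper is about which forcing notions are responsible for that.

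\begin{definition}
Forcing extensions of \(M\), or the generic filters producing them, \emph{amalgamate} if a single forcing extension of \(M\) contains them all. If none does, they are \emph{nonamalgamable}.
\end{definition}

The usual way to prevent amalgamation is to make the generics jointly code a \emph{catastrophic} real, such as a real coding the height of \(M\). Mostowski \cite{Mos76} did this with Cohen reals. Hamkins \cite{Ham16} did it for every poset \(\P\) that is \emph{wide}, meaning that it has an antichain of size \(|\P|\) below each condition. Habi\v{c}, Hamkins, Klausner, Verner and Williams \cite{HHKVW19} used wide posets of a common size to realize the patterns of amalgamability defined by finite obstacles. Habi\v{c}, Weng and Zhang \cite{HWZ25} extended this to posets that project to wide ones and to filter-based Mathias forcing, and recorded Chen's nonamalgamable pair of random reals. Friedman and Hathaway \cite{FH21} showed that every real outside \(M\) fails to amalgamate with some tree-Hechler real.

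Each of these results gives a sufficient condition and a coding method suited to it. Some condition is needed, because of posets of the following kind.

\begin{definition}[\cite{Ham16}]
A poset has \emph{automatic mutual genericity} if, in every forcing extension, any two distinct \(V\)-generic filters on it are mutually generic.
\end{definition}

The known atomless examples are free Suslin trees \cite{FH09} and posets modelled on Jensen's minimal forcing, obtained from forms of \(\diamondsuit\) or by forcing. Hamkins asked which posets exhibit nonamalgamation, and he left the following problem open.

\begin{question}[\cite{Ham16}]\label{q:Hamkins}
Is ZFC consistent with the statement that no atomless poset has automatic mutual genericity?
\end{question}

Our main theorem says exactly when nonamalgamation occurs, with no assumption on the posets. Say that some filters \emph{code} a real \(z\) if \(z\) lies in every transitive model of ZF that includes \(M\) and contains these filters.

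\begin{theorem}\label{thm:dichotomy}
Let \(\P_0,\dots,\P_{n-1}\in M\) be posets. Exactly one of the following holds.
\begin{enumerate}
\item In \(M\), the Boolean completions of the \(\P_i\) have a coproduct \(\D\) in the category of complete Boolean algebras and complete homomorphisms. In this case any \(M\)-generic filters \(G_i\subseteq\P_i\) lie in a common \(\D\)-generic extension of \(M\).
\item Every real is coded by some \(M\)-generic filters \(G_i\subseteq \P_i\). In this case, for all large enough \(\lambda\in M\), every \(\Coll(\omega,\lambda)\)-generic extension of \(M\) has the form \(M[G_0,\dots,G_{n-1}]\) for some such filters.
\end{enumerate}
\end{theorem}

Thus coding is the only obstruction. If some generics fail to amalgamate, for whatever reason, then others code a catastrophic real and have no common outer model of the height of \(M\). Whether this happens is a first-order property of the posets in \(M\). We prove the corresponding statement for arbitrary patterns of amalgamability (Theorem~\ref{thm:patterns}). We then place large classes of posets on each side of the dichotomy.
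\begin{enumerate}
\item A poset that collapses a cardinal has two nonamalgamable generics, and so does an atomless Maharam algebra. A poset that changes a cofinality or adds an unbounded real has three. Under the P-ideal dichotomy, every atomless ccc poset has three.
\item If there is an inaccessible limit of measurable cardinals, then there is an atomless poset for which any finitely many distinct generics are mutually generic. So large cardinals refute the statement in Question~\ref{q:Hamkins}.
\item CH and Martin's axiom refute it as well. They give a \(\sigma\)-centred poset with automatic mutual genericity that nevertheless has three nonamalgamable generics. In particular, the number three in (1) is optimal for ccc posets.
\item Relative to a supercompact cardinal, it is consistent that no atomless ccc poset has automatic mutual genericity. This answers Question~\ref{q:Hamkins} for ccc forcing.
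\end{enumerate}
We do not settle Question~\ref{q:Hamkins} for arbitrary posets over ZFC alone.

Section~\ref{sec:background} sets up the infinitary logic that we use, and Section~\ref{sec:dichotomy} proves the dichotomy. Section~\ref{sec:coding} contains the results in (1), and Section~\ref{sec:amg} those in (2)--(4).

\section{Background and notation}\label{sec:background}

\subsection{Notation}
Reals are elements of \(2^\omega\). Given posets \(\P_i\) for \(i\in I\) and a set \(A\subseteq I\), let \(\P_A\) be the product over \(A\), with supports in a fixed ideal of \(M\) containing the finite sets. Given \(G_i\subseteq\P_i\), let \(G_A\) be the set of \(p\in\P_A\) such that \(p(i)\in G_i\) for all \(i\in A\). We follow \cite{Jec03} for forcing and \cite{Bla10} for the cardinal characteristics \(\mathfrak d,\mathfrak r,\mathfrak u,\mathfrak g\). PID is the P-ideal dichotomy of \cite{Tod00}, a consequence of PFA.

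\subsection{Infinitary formulas}
Let \(W\) be a set of propositional variables. \emph{Formulas} are built from these by negation and by disjunction of arbitrary sets of formulas, so they form a proper class. Other connectives are abbreviations. A \emph{valuation} is a set \(x\subseteq W\), and the relation \(x\models\varphi\) is absolute for transitive models of ZF. A formula is \emph{satisfiable} if some valuation in some forcing extension satisfies it, and \(\varphi\) \emph{implies} \(\psi\) if \(\varphi\wedge\neg\psi\) is not satisfiable.

\begin{lemma}\label{lem:absolute}
A formula \(\varphi\in M\) is satisfiable in the sense of \(M\) if and only if some valuation in \(V\) satisfies it.
\end{lemma}

\begin{proof}
The forward direction holds because \(V\) contains generics over \(M\). Conversely, take a forcing extension \(M[g]\) in which \(\varphi\) is hereditarily countable. The existence of a valuation satisfying \(\varphi\) is \(\Sigma^1_1\) in a code for \(\varphi\), so it passes from \(V\) to \(M[g]\).
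\end{proof}

Subsets \(G_i\subseteq\P_i\) correspond to valuations of the variables \(v_{i,p}\), read as ``\(p\in G_i\)''. There are then formulas in \(M\) expressing ``\(p\in G_A\)'' and ``\(G_A\) is an \(M\)-generic filter''. In particular, by Lemma~\ref{lem:absolute}, if \(\P\) has automatic mutual genericity in \(M\), then any two distinct \(M\)-generic filters in \(V\) are mutually generic.

Membership in an extension by a given algebra is also expressible by a formula. This device is familiar from Bukovsk\'y's theorem \cite{Buk73} and from Woodin's extender algebra. Work in \(M\). A map \(e\) from a set \(W'\subseteq W\) into a complete Boolean algebra \(\C\) gives a value \(\bv{\varphi}_e\in\C\) to each formula with variables in \(W'\). Suppose that the range of \(e\) completely generates \(\C\), and for each \(c\in\C\) choose a formula \(\theta_c\) with \(\bv{\theta_c}_e=c\). The \emph{genericity formula} \(\gamma_{\C,e}\) is the conjunction of the formulas
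\[
w\leftrightarrow\theta_{e(w)},\qquad
\theta_{\neg c}\leftrightarrow\neg\theta_c,\qquad
\theta_{\bigvee S}\leftrightarrow\bigvee_{c\in S}\theta_c
\]
for \(w\in W'\), \(c\in\C\) and \(S\subseteq\C\). Clearly \(\bv{\gamma_{\C,e}}_e=1\). If a valuation \(x\in V\) satisfies \(\gamma_{\C,e}\), then \(K=\{c: x\models\theta_c\}\) is an \(M\)-generic ultrafilter on \(\C\), and \(x\cap W'=e^{-1}[K]\) belongs to \(M[K]\).

\section{The dichotomy}\label{sec:dichotomy}

\subsection{Patterns of amalgamability}
Fix in \(M\) a sequence of posets \(\langle\P_i:i\in I\rangle\), a family \(\cA\) of subsets of \(I\) that contains the singletons and is closed under subsets, and a nonempty family \(\cB\) of finite subsets of \(I\), the \emph{obstacles}. An \emph{\(\cA\)-system} is a sequence of filters \(G_i\subseteq\P_i\) such that \(G_A\) is generic over \(M\) for every \(A\in\cA\). In \cite{HHKVW19,HWZ25}, the family \(\cA\) consists of the sets that include no obstacle. We do not need to assume this.

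\begin{theorem}\label{thm:patterns}
The following are equivalent.
\begin{enumerate}
\item There is an \(\cA\)-system such that \(\{G_i:i\in B\}\) is nonamalgamable for every \(B\in\cB\).
\item For every real \(z\) there is an \(\cA\)-system such that \(\{G_i:i\in B\}\) codes \(z\) for every \(B\in\cB\).
\item For all large enough \(\lambda\in M\), every \(\Coll(\omega,\lambda)\)-generic extension \(M[g]\) contains an \(\cA\)-system such that \(M[G_i:i\in B]=M[g]\) for every \(B\in\cB\).
\end{enumerate}
They remain equivalent if \(\cA\)-systems are also required to have the intersection property, that \(M[G_A]\cap M[G_{A'}]=M[G_{A\cap A'}]\) for all \(A,A'\in\cA\).
\end{theorem}

The earlier constructions build the generics from descending sequences of conditions. We use descending sequences of formulas instead, and we allow a formula as long as it does not commit us to amalgamating an obstacle. The main point is that such formulas can always be split into arbitrarily many pieces. In effect they form a wide poset, whether or not the \(\P_i\) are wide.

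\begin{lemma}\label{lem:tau}
There is a formula \(\tau\in M\) whose models are exactly the \(\cA\)-systems. The same holds for the \(\cA\)-systems with the intersection property.
\end{lemma}

\begin{proof}
Only the intersection property needs comment. Let \(\nu\) bound the sizes of the Boolean completions of the \(\P_A\) in \(M\). Suppose that the property fails for \(A\) and \(A'\). An \(\in\)-minimal counterexample is a subset of \(M[G_{A\cap A'}]\), so there is a counterexample \(Y\) that is a set of ordinals. The model \(M[Y]\) is generated by the trace of the generic on a complete subalgebra of the completion of \(\P_A\) \cite[Corollary 15.42]{Jec03}. Hence some subset of \(\nu\) is a counterexample.

For a nice name \(\sigma\) for a subset of \(\nu\), each statement ``\(\alpha\in\sigma\)'' is expressed by a formula, and therefore so is the equality of two such names. We add to \(\tau\) all the formulas \((\sigma=\sigma')\to\bigvee_\rho(\sigma=\rho)\). Here \(\sigma\), \(\sigma'\) and \(\rho\) range over the nice names for subsets of \(\nu\) in \(\P_A\), \(\P_{A'}\) and \(\P_{A\cap A'}\), respectively.
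\end{proof}

For the next definition and the two lemmas after it, we work in \(M\). Let \(W_B=\{v_{i,p}:i\in B,\ p\in\P_i\}\), let \(W=W_I\), and let \(\cL_B\) be the class of formulas with variables in \(W_B\).

\begin{definition}
A formula \(\varphi\) is \emph{thin} if \(\tau\wedge\varphi\) implies \(\bigvee\Gamma\) for some set \(\Gamma\) of genericity formulas \(\gamma_{\C,e}\), where each \(e\) has domain \(W_B\) for some \(B\in\cB\). Otherwise \(\varphi\) is \emph{thick}.
\end{definition}

Thick formulas are satisfiable, and a formula that implies a thin one is thin. By collection, the disjunction of any set of thin formulas is thin.

\begin{lemma}\label{lem:antichain}
Let \(\varphi\) be thick, \(B\in\cB\), and \(\kappa\) a cardinal. There are pairwise inconsistent formulas \(\psi_\alpha\in\cL_B\), for \(\alpha<\kappa\), such that every \(\varphi\wedge\psi_\alpha\) is thick.
\end{lemma}

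\begin{proof}
Suppose not. By increasing \(\kappa\), we may assume that it is regular and uncountable and that \(W\in H_\kappa\). Call \(\psi\in\cL_B\) \emph{null} if \(\varphi\wedge\psi\) is thin, and write \(\psi\sim\psi'\) if \(\neg(\psi\leftrightarrow\psi')\) is null. This equivalence relation respects negation and arbitrary disjunctions.

We show by induction that every formula of \(\cL_B\) is equivalent to one in \(\cL_B\cap H_\kappa\). The only case to consider is \(\bigvee_{\alpha<\delta}\psi_\alpha\) with each \(\psi_\alpha\in H_\kappa\). The formulas \(\psi_\alpha\wedge\neg\bigvee_{\beta<\alpha}\psi_\beta\) are pairwise inconsistent, so they are null except on a set \(J\) of fewer than \(\kappa\) indices. The disjunction is then equivalent to \(\bigvee_{\alpha\in J}\psi_\alpha\).

It follows that \(\C=(\cL_B\cap H_\kappa)/{\sim}\) is a complete Boolean algebra, with joins given by disjunction. If \(e\) maps each variable in \(W_B\) to its class, then \(\bv{\psi}_e\) is the class of \(\psi\) for every \(\psi\in\cL_B\). Since \(\bv{\gamma_{\C,e}}_e=1\), the formula \(\varphi\wedge\neg\gamma_{\C,e}\) is thin. But \(\varphi\wedge\gamma_{\C,e}\) is thin by definition. So \(\varphi\) is thin, a contradiction.
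\end{proof}

Someone who sees only the generics indexed by \(B\) will not know which formulas were used to build them. We therefore need a single test for each bit that works for all possible choices. The argument adapts the disjoint refinement theorem of Balcar and Vojt\'a\v{s} \cite{BV77}.

\begin{lemma}\label{lem:split}
For every set \(\Phi\) of thick formulas and every \(B\in\cB\), there is \(\psi\in\cL_B\) such that \(\varphi\wedge\psi\) and \(\varphi\wedge\neg\psi\) are thick for all \(\varphi\in\Phi\).
\end{lemma}

\begin{proof}
Let \(\kappa=|\Phi|+\aleph_0\). For each member of \(\Phi\), fix a sequence of length \(\kappa^+\) as in Lemma~\ref{lem:antichain}. We partition \(\Phi\) recursively into nonempty sets \(\Phi^\xi\).

At stage \(\xi\), let \(R\) be the set of formulas that remain. Pick one of them and let \(\langle\psi_\alpha:\alpha<\kappa^+\rangle\) be its sequence. Let \(\Phi^\xi\) consist of those \(\varphi\in R\) for which \(\varphi\wedge\psi_\alpha\) is thick for \(\kappa^+\) many \(\alpha\). Discard every index \(\alpha\) such that \(\varphi\wedge\psi_\alpha\) is thick for some \(\varphi\in R\setminus\Phi^\xi\). This removes at most \(\kappa\) indices. From the rest, choose distinct indices \(\alpha(\varphi,j)\), for \(\varphi\in\Phi^\xi\) and \(j<2\), with \(\varphi\wedge\psi_{\alpha(\varphi,j)}\) thick. Let \(\delta_\xi\) be the disjunction of the chosen formulas \(\psi_{\alpha(\varphi,j)}\), and put
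\[
\chi^j_\varphi=\psi_{\alpha(\varphi,j)}\wedge\neg\bigvee_{\eta<\xi}\delta_\eta .
\]

If \(\varphi\in\Phi^\xi\) and \(\eta<\xi\), then \(\varphi\wedge\delta_\eta\) is thin. Hence \(\varphi\wedge\chi^j_\varphi\) is thick. The formulas \(\chi^j_\varphi\), over all stages, are pairwise inconsistent. So \(\psi=\bigvee_{\varphi\in\Phi}\chi^1_\varphi\) is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
A catastrophic \(z\) shows that (2) implies (1). We show that (1) and (3) both fail if \(\tau\) is thin, and that (2) and (3) both hold if \(\tau\) is thick.

Suppose that \(\Gamma\in M\) witnesses that \(\tau\) is thin. By Lemma~\ref{lem:absolute}, every \(\cA\)-system satisfies some \(\gamma_{\C,e}\in\Gamma\). For the corresponding obstacle \(B\), the filters \(G_i\) with \(i\in B\) lie in a \(\C\)-generic extension of \(M\). So (1) fails. Such an extension preserves all cardinals above the sizes of the algebras occurring in \(\Gamma\), so (3) fails too.

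Now suppose that \(\tau\) is thick. In \(M\), define increasing limit ordinals \(\alpha_n\), and let \(\Phi_n\) be the set of formulas in \(V_{\alpha_n}\). Start with \(W,\tau\in V_{\alpha_0}\). Let \(\alpha_{n+1}\) be least such that, for each \(B\in\cB\), the set \(\Phi_{n+1}\) contains a formula of \(\cL_B\) splitting all thick members of \(\Phi_n\) as in Lemma~\ref{lem:split}. Still in \(M\), choose such formulas \(\psi_{B,n}\). Each \(\Phi_n\) is closed under subformulas, negation and finite conjunction. Let \(\Phi=\bigcup_n\Phi_n\).

Outside \(M\), list \(\Phi\) as \(\langle\theta_n:n<\omega\rangle\), with every formula occurring infinitely often. List \(\cB\) as \(\langle B_k:k<\omega\rangle\), and fix a recursive pairing function \(\langle k,m\rangle\). Given \(z\), we construct thick formulas \(\varphi_n\in\Phi_n\), beginning with \(\varphi_0=\tau\). At step \(n=\langle k,m\rangle\) we obtain \(\varphi_{n+1}\) by adding conjuncts to \(\varphi_n\) as follows.
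\begin{itemize}
\item If \(\theta_n\in\Phi_n\), add \(\theta_n\) or \(\neg\theta_n\), keeping the formula thick. If we added \(\theta_n\) and it has the form \(\bigvee\Theta\), add a member of \(\Theta\) as well, again keeping the formula thick. This is possible because thin formulas are closed under disjunctions in \(M\).
\item The result is still in \(\Phi_n\). Add \(\psi_{B_k,n}\) if \(z(m)=1\), and add its negation otherwise.
\end{itemize}

Let \(\Sigma\) be the set of members of \(\Phi\) implied by some \(\varphi_n\). For each \(\theta\in\Phi\), exactly one of \(\theta\) and \(\neg\theta\) is in \(\Sigma\). A disjunction is in \(\Sigma\) if and only if one of its disjuncts is. By induction, the valuation \(x=\Sigma\cap W\) satisfies exactly those members of \(\Phi\) that lie in \(\Sigma\). In particular \(x\models\tau\), so \(x\) is an \(\cA\)-system. Moreover, for every \(k\),
\[
z(m)=1\iff x\models\psi_{B_k,\langle k,m\rangle}.
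\]
For fixed \(k\), the formulas on the right form a sequence in \(M\) and refer only to the \(G_i\) with \(i\in B_k\). This proves (2).

Apart from elements of \(M\), the construction used only \(z\) and the two lists. If \(\lambda\) is at least the size of \(\Phi\cup\cB\) in \(M\), it can therefore be carried out in any \(\Coll(\omega,\lambda)\)-generic extension \(M[g]\). Taking \(z\) with \(M[z]=M[g]\) gives (3).
\end{proof}

\subsection{Coproducts}
\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We may assume that \(\P_i=\B_i\setminus\{0\}\) for complete Boolean algebras \(\B_i\) of \(M\). Let \(I=n\), let \(\cA\) consist of the sets with at most one element, and let \(\cB=\{I\}\). Then \(\tau\) says only that each \(G_i\) is generic. Note that a map \(h\) from \(W\) to a complete Boolean algebra satisfies \(\bv{\tau}_h=1\) exactly when each map \(b\mapsto h(v_{i,b})\), extended by \(0\mapsto 0\), is a complete homomorphism.

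If \(\tau\) is thick, the preceding proof gives everything in (2). Suppose that \(\tau\) is thin, as witnessed by \(\Gamma\), and work in \(M\). If \(\bv{\psi}_e=\bv{\psi'}_e\) for all \(\gamma_{\C,e}\in\Gamma\), then \(\tau\) implies \(\psi\leftrightarrow\psi'\). So there are only set many formulas up to equivalence under \(\tau\). Their classes form a complete Boolean algebra \(\D\), and the maps \(b\mapsto[v_{i,b}]\) are complete homomorphisms. Given complete homomorphisms \(h_i\colon\B_i\to\C\), put \(h(v_{i,b})=h_i(b)\). Then \(\bv{\tau}_h=1\), so formulas equivalent under \(\tau\) have the same value, as one sees by forcing with \(\C\). Now \([\psi]\mapsto\bv{\psi}_h\) is the unique complete homomorphism \(\D\to\C\) through which the \(h_i\) factor. Thus \(\D\) is a coproduct.

It remains to show that a coproduct \(\D\) amalgamates all generics, which also shows that the alternatives exclude each other. Let \(e\colon W\to\D\) be given by the coprojections. By the universal property, the range of \(e\) completely generates \(\D\). Suppose that some tuple of generics does not satisfy \(\gamma_{\D,e}\). By Lemma~\ref{lem:absolute}, there are in \(M\) a nondegenerate complete Boolean algebra \(\C\) and a map \(h\colon W\to\C\) with \(\bv{\tau\wedge\neg\gamma_{\D,e}}_h=1\). Then \(h=k\circ e\) for some complete homomorphism \(k\colon\D\to\C\). This gives \(\bv{\gamma_{\D,e}}_h=k(1)=1\), a contradiction.
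\end{proof}

Case (2) may be compared with the theorem of Gaifman and Hales that there is no free complete Boolean algebra on countably many generators, and with Solovay's proof of it by collapsing algebras \cite{Sol66}. The dichotomy also provides a converse to the method of wide projections from \cite{HWZ25}. That method accounts for all nonamalgamation once it is applied to models generated by several generics.

\begin{corollary}
A poset \(\P\in M\) has a finite nonamalgamable family of generics if and only if some forcing extension of \(M\) that is generated by finitely many \(\P\)-generics contains a Cohen real over \(M\).
\end{corollary}

\begin{proof}
If there is such a family, Theorem~\ref{thm:dichotomy} shows that a collapse extension is generated in this way. Conversely, suppose that some poset forces that its extension is generated by \(n\) many \(\P\)-generics and contains a Cohen real. That poset has two nonamalgamable generics by \cite{Ham16,HWZ25}, and they yield \(2n\) nonamalgamable \(\P\)-generics.
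\end{proof}

\section{Posets with nonamalgamable extensions}\label{sec:coding}

\subsection{Unbounded functions}
Let \(\kappa\) be an infinite regular cardinal. A poset \emph{adds an unbounded function on \(\kappa\)} if some condition forces the existence of a function \(\kappa\to\kappa\) that is not pointwise below any such function in the ground model. This is the case whenever \(\kappa\) can cease to be regular.

\begin{definition}
A name \(\dot X\) for an unbounded subset of \(\kappa\) is \emph{patient} if for each condition \(p\) there is \(\beta(p)<\kappa\) such that the set
\[
A(p)=\{\xi:\text{some \(q\leq p\) forces }\min(\dot X\setminus\beta(p))=\xi\}
\]
is unbounded in \(\kappa\).
\end{definition}

\begin{lemma}\label{lem:patient}
A poset that adds an unbounded function on \(\kappa\) has a patient name below some condition.
\end{lemma}

\begin{proof}
Below some condition there are an ordinal \(\sigma\leq\kappa\) and a name \(\dot f\) for a strictly increasing cofinal map \(\sigma\to\kappa\) that is not pointwise below any ground model map \(\sigma\to\kappa\). Indeed, if \(\kappa\) remains regular we take an increasing function above the given one, and otherwise we take a short cofinal sequence. Let \(\dot X\) name the range of \(\dot f\). Given \(p\), there is a least \(i<\sigma\) such that \(\dot f(i)\) has unboundedly many possible values below \(p\). Let \(\beta(p)\) exceed all possible values of \(\dot f(j)\) below \(p\) for \(j<i\).
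\end{proof}

Suppose that finitely many posets \(\P_i\in M\) have patient names \(\dot X_i\) for subsets of \(\kappa\). Let \(\langle i_m:m<\omega\rangle\) list each index infinitely often, with \(i_m\neq i_{m+1}\). We build generics by \emph{taking turns}, keeping a current condition \(p_i\) in each poset. At step \(m\), with \(i=i_m\), choose \(\xi_m\in A(p_i)\) above all earlier \(\xi_l\) and all current \(\beta(p_j)\). Strengthen \(p_i\) to force \(\min(\dot X_i\setminus\beta(p_i))=\xi_m\), and then further into the next dense set of \(M\). The resulting sets \(X_i\) satisfy
\begin{equation}\label{eq:turns}
\min(X_j\setminus\xi_m)=\xi_{m'}\qquad\text{for } j\neq i_m,
\end{equation}
where \(m'\) is the first step after \(m\) with \(i_{m'}=j\). Hence \(\xi_{m+1}\) and \(i_{m+1}\) can be read off from \(\xi_m\), \(i_m\) and the \(X_j\). Both sequences therefore lie in any transitive model of ZF that includes \(M\) and contains the generics. This is a form of oscillation coding, as in \cite{Tod88,VW98}.

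\begin{theorem}\label{thm:unbounded}
Let \(\kappa\) be regular in \(M\), and let \(\P_0,\P_1,\P_2\in M\) add unbounded functions on \(\kappa\). Then every real is coded by some generics \(G_i\subseteq\P_i\). If \(\kappa\) is a successor cardinal of \(M\), two posets suffice.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:patient} we may assume that the posets have patient names. For three posets, take turns in rounds of three steps. In round \(n\) use the order \(0,1,2\) if \(z(n)=0\), and the order \(0,2,1\) if \(z(n)=1\).

Now let \(\kappa\) be a successor cardinal. There is a colouring \(c\colon[\kappa]^2\to2\) in \(M\) such that, for all unbounded \(A,B\subseteq\kappa\) in \(M\), both colours occur on pairs \(\eta<\xi\) with \(\eta\in B\) and \(\xi\in A\). For successors of regular cardinals see \cite{RT13}; the case of \(\omega_1\) is due to Moore. For \(\kappa=\mu^+\) with \(\mu\) singular, it follows from Shelah's theorem \(\mathrm{Pr}_1(\mu^+,\mu^+,\operatorname{cf}\mu,\operatorname{cf}\mu)\) \cite[Chapter II, \S4]{She94}.

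In \(M\), call \(\eta\) \emph{good} for an unbounded set \(A\) if \(c(\eta,\cdot)\) takes each colour on an unbounded subset of \(A\). All large enough \(\eta\) are good for \(A\). Otherwise there are a colour \(j\), an unbounded set \(B\), and bounds \(h(\eta)<\kappa\) such that \(c(\eta,\xi)\neq j\) for \(\eta\in B\) and \(\xi\in A\setminus h(\eta)\). We could thin out \(A\) and \(B\) so that \(\eta<\xi\) implies \(h(\eta)<\xi\), contradicting the choice of \(c\).

Let the two posets take turns alternately. Always choose \(\xi_m\) good for the current set \(A(p_j)\) of the other poset. At the next step we can then choose \(\xi_{m+1}\) as large as necessary with \(c(\xi_m,\xi_{m+1})=z(m)\).
\end{proof}

A poset that collapses a cardinal collapses a successor cardinal, and a poset that changes a cofinality destroys the regularity of some cardinal. This gives the following.

\begin{corollary}\label{cor:collapse}
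Every poset of \(M\) that collapses a cardinal has two nonamalgamable generics. Every poset of \(M\) that changes a cofinality or adds an unbounded real has three.
\end{corollary}

\subsection{Maharam algebras and ccc forcing}
A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure \(\nu\) such that \(\nu(a_n)\to0\) whenever \(a_n\) decreases to \(0\). Such an algebra is ccc. If it is atomless, then \(1\) can be partitioned into finitely many pieces of arbitrarily small submeasure. Farah and Veli\v{c}kovi\'c \cite{FV07} proved that a product of two atomless Maharam algebras adds a Cohen real. We show that two generics can produce an arbitrary real.

\begin{lemma}\label{lem:partition}
Let \((\B,\nu)\) be an atomless Maharam algebra. Let \(\cK\) be a family of finite subsets of \(\omega\), closed under subsets, such that no infinite set has all its finite initial segments in \(\cK\). For any \(\delta>0\) and \(N<\omega\) there are a finite set \(E\subseteq\omega\setminus N\) and a partition \(\langle d_n:n\in E\rangle\) of \(1\), with zero pieces allowed, such that \(\nu(\bigvee_{n\in F\cap E}d_n)<\delta\) for all \(F\in\cK\).
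\end{lemma}

\begin{proof}
Under end-extension \(\cK\) is a well-founded tree, and we use induction on its rank. The case \(\cK\subseteq\{\varnothing\}\) is trivial. Otherwise, partition \(1\) into pieces \(e_1,\dots,e_l\) of submeasure less than \(\delta/2\). We choose finite sets \(E_1<\dots<E_l\) above \(N\). Given \(E_1,\dots,E_{j-1}\), let \(\cK_j\) consist of \(\varnothing\) and the sets \(F\) such that \(\{n\}\cup F\in\cK\) for some \(n<\min F\) in \(E_1\cup\dots\cup E_{j-1}\). Since there are finitely many such \(n\), the rank of \(\cK_j\) is smaller than that of \(\cK\). Apply the induction hypothesis to \(\cK_j\) and \(\delta/(2l)\) to get a partition indexed by a set \(E_j\), and intersect its pieces with \(e_j\).

Let \(E=\bigcup_jE_j\). Suppose that \(F\in\cK\) and that \(E_j\) is the first block meeting \(F\). This block contributes less than \(\delta/2\). For \(j'>j\) we have \(F\cap E_{j'}\in\cK_{j'}\), so each later block contributes less than \(\delta/(2l)\).
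\end{proof}

\begin{theorem}\label{thm:maharam}
If \(\B\) is an atomless Maharam algebra in \(M\), then every real is coded by two \(M\)-generic filters on \(\B\).
\end{theorem}

\begin{proof}
We begin in \(M\). The algebra \(\B\) adds an independent real \cite{BJP05,Vel05}.\footnote{Otherwise \(\B\) is sequentially compact by \cite{BJP05}, and so is a compact group under symmetric difference, with metric \(\nu(a\mathbin\triangle b)\). The kernel of a nontrivial continuous character would be a proper open subgroup. But every neighbourhood of \(0\) generates \(\B\).} After restricting to a cone, we therefore have elements \(b^1_n\) and \(b^0_n=\neg b^1_n\) such that \(\bigwedge_{n\in Y}b^i_n=0\) for all infinite \(Y\subseteq\omega\) and \(i<2\).

\begin{claim}
For every \(\varepsilon>0\) there are \(\varepsilon'>0\) and a finite partition \(\langle d_n:n\in E\rangle\) of \(1\) with the following property. If \(\nu(p),\nu(q)>2\varepsilon\) and \(i<2\), then some \(n\in E\) satisfies \(\nu(p\wedge b^i_n)>2\varepsilon'\) and \(\nu(q\wedge d_n)>2\varepsilon'\).
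\end{claim}

\begin{proof}[Proof of the claim]
Let \(\cK\) consist of the finite sets \(F\) such that \(\nu(\bigwedge_{n\in F}b^j_n)\geq\varepsilon\) for some \(j<2\). By the continuity of \(\nu\), Lemma~\ref{lem:partition} applies to \(\cK\). Use it with \(\delta=\varepsilon\), and let \(2\varepsilon'=\varepsilon/|E|\).

Given \(p\), \(q\) and \(i\), let \(F=\{n\in E:\nu(q\wedge d_n)>2\varepsilon'\}\). Then \(\nu(\bigvee_{n\in F}d_n)\geq\nu(q)-\varepsilon>\varepsilon\), so \(F\notin\cK\). If \(\nu(p\wedge b^i_n)\leq2\varepsilon'\) for all \(n\in F\), then \(\nu(\bigwedge_{n\in F}b^{1-i}_n)\geq\nu(p)-\varepsilon>\varepsilon\), which would put \(F\) in \(\cK\).
\end{proof}

Start with \(\varepsilon_0=\nu(1)/3\) and iterate the claim in \(M\). This gives numbers \(\varepsilon_k\) and partitions \(\langle d^k_n:n\in E_k\rangle\). Outside \(M\), list the maximal antichains of \(\B\) that lie in \(M\). Given \(z\), we build descending sequences with \(p_0=q_0=1\) and \(\nu(p_k),\nu(q_k)>2\varepsilon_k\). At step \(k\), choose \(n\) by the claim for \(i=z(k)\). Obtain \(p_{k+1}\) and \(q_{k+1}\) by intersecting \(p_k\wedge b_n^{z(k)}\) and \(q_k\wedge d^k_n\) with the join of a finite part of the \(k\)th antichain. By continuity, a large enough finite part keeps both submeasures above \(2\varepsilon_{k+1}\).

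Let \(G\) be an ultrafilter containing the \(p_k\), and \(H\) an ultrafilter containing the \(q_k\). Each contains a finite join from every maximal antichain in \(M\), so both are generic. To recover \(z(k)\), find the \(n\) with \(d^k_n\in H\) and check whether \(b^1_n\in G\).
\end{proof}

Under PID, every ccc complete Boolean algebra that adds no unbounded real is a Maharam algebra \cite{BJP05,Vel05}. Combining this with Theorems~\ref{thm:unbounded} and~\ref{thm:maharam}, we obtain the following.

\begin{corollary}\label{cor:pid}
If \(M\) satisfies PID, then every atomless ccc poset of \(M\) has three nonamalgamable generics.
\end{corollary}

\section{Automatic mutual genericity}\label{sec:amg}

We now work in ZFC, and ``generic'' means generic over \(V\). Both constructions below use a rank analysis of dense sets in the style of \cite{BD85}.

\subsection{An example from measurable cardinals}
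The first example is a tree Prikry forcing with a different measurable cardinal at every node. Minimal extensions were obtained by related means in \cite{JS96}, with finite sets of different sizes at different nodes, and in \cite{KRS13}, with different measures on one cardinal.

\begin{theorem}\label{thm:prikry}
Suppose that some infinite cardinal \(\lambda\) has \(\lambda\) many measurable cardinals below it. Then there is an atomless poset \(\P\) such that, in every forcing extension, any finitely many distinct generic filters on \(\P\) are mutually generic.
\end{theorem}

\begin{proof}
Choose cardinals \(\omega=\lambda_0<\lambda_1<\cdots\) below \(\lambda\) so that each interval \((\lambda_n,\lambda_{n+1})\) contains at least \(\lambda_n\) measurables. We define a tree \(T\) of finite sequences of ordinals whose \(n\)th level has size at most \(\lambda_n\). Given that level, assign distinct measurables \(\kappa_s\in(\lambda_n,\lambda_{n+1})\) to its nodes \(s\). The successors of \(s\) are the sequences \(s^\frown\alpha\) for \(\alpha<\kappa_s\). Fix a \(\kappa_s\)-complete nonprincipal ultrafilter \(\cU_s\) on \(\kappa_s\).

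A condition is a subtree \(p\subseteq T\) with a stem \(s\) such that \(\suc_p(t)=\{\alpha:t^\frown\alpha\in p\}\) is in \(\cU_t\) whenever \(s\subseteq t\in p\). Ordered by inclusion, the conditions form an atomless poset.

The stems in a generic filter \(G\) form a branch \(x\) through every member of \(G\). Conversely, \(G\) contains every \(p\) of which \(x\) is a branch, since the conditions that either extend \(p\) or have their stem outside \(p\) are dense. So distinct generics give distinct branches. Another density argument gives the following.
\begin{itemize}
\item[(\(*\))] If \(\langle A_t:t\in T\rangle\in V\) and \(A_t\in\cU_t\) for all \(t\), then \(x(n)\in A_{x\restriction n}\) for all but finitely many \(n\).
\end{itemize}

Fix \(k\) and a dense open set \(D\subseteq\P^k\). A \emph{position} is a tuple \(\sigma=(s_1,\dots,s_k)\) of distinct nodes on one level. Its successors are indexed by \(\prod_i\kappa_{s_i}\). The boxes \(\prod_iY_i\) with \(Y_i\in\cU_{s_i}\) generate an ultrafilter \(\cU_\sigma\) on this product. To see this, note that the largest of the \(\kappa_{s_i}\) exceeds the number of subsets of the product of the others. Any set therefore has the same section at almost all values of that coordinate, and we continue by induction on the number of coordinates.

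Give \(\sigma\) rank \(0\) if it is the tuple of stems of some member of \(D\), and in that case fix one such member \(p^\sigma\). Otherwise, the rank of \(\sigma\) is the least \(\alpha\) such that \(\cU_\sigma\)-almost all successors of \(\sigma\) have rank less than \(\alpha\), if there is such an \(\alpha\). For each \(\sigma\) of positive rank, choose a box of successors of smaller rank. For each \(\sigma\) without a rank, choose a box of successors without a rank; this is possible because \(\cU_\sigma\) is an ultrafilter.

For a node \(t\) on level \(n\), let \(A_t\subseteq\kappa_t\) be the intersection of the following sets:
\begin{itemize}
\item the side belonging to \(t\) of the box chosen for any position containing \(t\);
\item the sets \(\suc_{p^\sigma_i}(t)\), where \(\sigma=(s_1,\dots,s_k)\) has rank \(0\) and \(s_i\subseteq t\in p^\sigma_i\).
\end{itemize}
There are at most \(\lambda_n<\kappa_t\) of these sets, so \(A_t\in\cU_t\). Let \(q_s\) be the condition with stem \(s\) and successor sets \(A_t\). If \(\sigma\) has rank \(0\), then \(q_{s_i}\subseteq p_i^\sigma\) for all \(i\).

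Every position \(\sigma\) has a rank. Indeed, extend \((q_{s_1},\dots,q_{s_k})\) to a member of \(D\) whose stems have equal length. These stems form a position of rank \(0\), which is reached from \(\sigma\) by steps within the sets \(A_t\). If \(\sigma\) had no rank, no position along the way would have one.

Finally, let \(G_1,\dots,G_k\) be distinct generics, with branches \(x_1,\dots,x_k\). For all large \(n\), the tuple \(\sigma_n=(x_1\restriction n,\dots,x_k\restriction n)\) is a position and, by (\(*\)), \(x_i(n)\in A_{x_i\restriction n}\) for all \(i\). From that point on, the ranks of the \(\sigma_n\) decrease until some \(\sigma_n\) has rank \(0\). Then \(x_i\) is a branch of \(q_{x_i\restriction n}\subseteq p_i^{\sigma_n}\) for each \(i\). So \(G_1\times\dots\times G_k\) meets \(D\).
\end{proof}

\subsection{A \(\sigma\)-centred example}
The second example is the poset of nonempty open sets of a countable space. The space is maximal in the sense of \cite{vD93} and has an additional diagonalization property. We assume \(\mathfrak d=\mathfrak r=\cont\), which follows from CH and from Martin's axiom. The difference between pairs and triples is reminiscent of the behaviour of Miller forcing \cite{Spi01,VW98}.

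\begin{theorem}\label{thm:centred}
If \(\mathfrak d=\mathfrak r=\cont\), then there is an atomless \(\sigma\)-centred poset that has automatic mutual genericity and adds an unbounded real.
\end{theorem}

Let \(X\) be the set of finite subsets of \(\omega\). For \(s\subseteq m<\omega\), let \([s,m]=\{t\in X:t\cap m=s\}\). A topology on \(X\) is \emph{admissible} if these sets are open and there are no isolated points. The topology generated by the sets \([s,m]\) is an example.

\begin{lemma}\label{lem:topology}
If \(\mathfrak d=\mathfrak r=\cont\), then there is an admissible topology with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item For all \(s\in X\) and \(Z\subseteq X\), either \(Z\cup\{s\}\) or \((X\setminus Z)\cup\{s\}\) is a neighbourhood of \(s\).
\item Suppose that \(A(s,m)\) is an open neighbourhood of \(s\) whenever \(s\subseteq m\). Then there are integers \(0=m_0<m_1<\cdots\), a partition of \(X\) into open sets \(U_r\) indexed by some of the points \(r\in X\), and pairwise disjoint sets \(K_r\subseteq\omega\), such that whenever \(t\in U_r\) and \(r\subseteq m_k\):
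\begin{enumerate}[label=\textup{(\alph*)}]
\item \(t\cap m_k\in U_r\), and \(t\cap m_k=r\) for the least such \(k\);
\item \(t\in A(t\cap m_k,m_k)\);
\item if \(t\) meets the interval \(I_k=[m_k,m_{k+1})\), then \(k\in K_r\).
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We refine the initial topology in \(\cont\) steps. Each step adds countably many open sets, and at limit stages we take the topology generated so far. No isolated point can first appear at a limit stage. Every topology before the last has a base \(\mathcal V\) of size less than \(\cont\).

List the potential instances of (T1) and (T2), each cofinally often. An instance of (T2) is treated if its sets are open at that stage. Once an instance is satisfied, it stays satisfied. This suffices, because in the final topology the sets \(A(s,m)\) can be shrunk to basic open sets, and these all appear by some stage since \(\operatorname{cf}\cont>\omega\).

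For an instance of (T1), let \(O\) be the interior of \(Z\). If \(s\in\overline O\), let \(Y=O\cup\{s\}\). Otherwise let \(Y=(X\setminus(\overline O\cup Z))\cup\{s\}\), which is a dense subset of the open set \(X\setminus\overline O\). In both cases the subspace \(Y\) has no isolated points, so we may declare \(Y\) open.

For an instance of (T2), consider the following open neighbourhood of \(s\subseteq m\):
\[
N(s,m)=[s,m]\cap\bigcap\{A(s',m'):s'\subseteq m'\leq m\text{ and }s\in A(s',m')\}.
\]
For each \(O\in\mathcal V\), choose an increasing function \(h_O\) such that, whenever \(s\subseteq m\) and \(s\in O\), some \(t\neq s\) in \(O\cap N(s,m)\) is a subset of \(h_O(m)\). Since \(|\mathcal V|<\mathfrak d\), there is an increasing \(g\), with \(g(n)>n\), that exceeds each \(h_O\circ h_O\) infinitely often. Put \(m_0=0\) and \(m_{k+1}=g(m_k)\).

Each set \(E_O=\{k:h_O(m_k)\leq m_{k+1}\}\) is infinite. Indeed, if \(n\in I_k\) and \(h_O(h_O(n))\leq g(n)\), then \(h_O(h_O(m_k))\leq m_{k+2}\), so \(k\) or \(k+1\) is in \(E_O\). Since \(|\mathcal V|<\mathfrak r\), repeated splitting gives pairwise disjoint sets \(K_r\), for \(r\in X\), each of which has infinite intersection with every \(E_O\).

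Define \(\rho\colon X\to X\) recursively, starting with \(\rho(\varnothing)=\varnothing\). If \(\max t\in I_k\), let \(t^-=t\cap m_k\) and put
\[
\rho(t)=\begin{cases}
\rho(t^-)&\text{if \(k\in K_{\rho(t^-)}\) and \(t\in N(t^-,m_k)\),}\\
t&\text{otherwise.}
\end{cases}
\]
Let \(U_r=\rho^{-1}\{r\}\) for \(r\) in the range of \(\rho\). The members of \(U_r\) are the sets obtained from \(r\) by finitely many steps, each passing from some \(s\subseteq m_k\) with \(k\in K_r\) to a larger subset of \(m_{k+1}\) in \(N(s,m_k)\). This gives (a) and (c). For (b), note that \(t\cap m_k\) lies in \(A(t\cap m_k,m_k)\) and that, by the definition of \(N\), all later steps stay in this set.

Finally, let \(s\in U_r\cap O\) with \(O\in\mathcal V\). Choose \(k\in K_r\cap E_O\) with \(s\subseteq m_k\). Some \(t\neq s\) in \(O\cap N(s,m_k)\) is a subset of \(m_{k+1}\), and then \(t\in U_r\cap O\). So declaring the sets \(U_r\) open creates no isolated points.
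\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centred}]
Let \(\P\) consist of the nonempty open sets of this topology, ordered by inclusion. It is atomless and \(\sigma\)-centred. A generic filter determines an infinite set \(x\subseteq\omega\) such that every \([x\cap m,m]\) is in the filter. If \(s\in p\in\P\), then \(p\cap[s,n]\) contains some \(t\neq s\) for each large \(n\). Hence \(p\) does not bound the \((|s|+1)\)st element of \(x\), and the enumeration of \(x\) is an unbounded real.

Let \(G_0\neq G_1\) be generic, with associated sets \(x_0\) and \(x_1\), and let \(D\in V\) be dense in \(\P\times\P\). Choose disjoint sets \(O_0\in G_0\) and \(O_1\in G_1\). By (T1) the closure of an open set is open, so we may assume that \(O_0\cup O_1=X\). We work in \(V\) until the last paragraph.

Let \(S\) be the set of pairs \((s_0,s_1)\in O_0\times O_1\) that lie in \(p_0\times p_1\) for some \((p_0,p_1)\in D\). Fix such a \emph{witness} for each pair in \(S\). The set \(S\) is dense in \(O_0\times O_1\).

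A \emph{position} is a triple \((s_0,s_1,i)\in O_0\times O_1\times2\). A \emph{move} replaces \(s_i\) by a different point of \(O_i\) and replaces \(i\) by \(1-i\). The position has rank \(0\) if \((s_0,s_1)\in S\). Otherwise, its rank is the least \(\alpha\) such that all moves within some neighbourhood of \(s_i\) lead to positions of rank less than \(\alpha\), if there is such an \(\alpha\). If the position has no rank, then by (T1) all moves within some neighbourhood of \(s_i\) lead to positions with no rank.

For \(s\in O_i\) with \(s\subseteq m\), choose an open neighbourhood \(A(s,m)\subseteq O_i\) of \(s\). Make it so small that the following hold for each of the finitely many positions \((s_0,s_1,i)\) with \(s_i=s\) and \(s_{1-i}\subseteq m\).
\begin{itemize}
\item If the rank is \(0\) and \((p_0,p_1)\) is the witness, then \(A(s,m)\subseteq p_i\).
\item If the rank is positive, then every move within \(A(s,m)\) lowers it.
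\item If there is no rank, then every move within \(A(s,m)\) leads to a position with no rank.
\end{itemize}
Apply (T2). By (a) and (b), each \(U_r\) is included in \(O_0\) or in \(O_1\).

Suppose that \(U_{r_0}\subseteq O_0\), \(U_{r_1}\subseteq O_1\) and \(r_0,r_1\subseteq m_{k_0}\). Let \(u_0,u_1\subseteq\omega\) be both finite or both infinite, with \(u_i\cap m_k\in U_{r_i}\) for all \(k\geq k_0\). By (c), no interval \(I_k\) with \(k\geq k_0\) meets both sets. We can therefore choose \(k_0<k_1<\cdots\) so that the segments \([m_{k_j},m_{k_{j+1}})\) cover \((u_0\cup u_1)\setminus m_{k_0}\), each of them meets exactly one set \(u_{i_j}\), and the indices \(i_j\) alternate. The positions
\[
(u_0\cap m_{k_j},\ u_1\cap m_{k_j},\ i_j)
\]
form the \emph{play} of \((u_0,u_1)\). By (b), its \(j\)th move is made within \(A(u_{i_j}\cap m_{k_j},m_{k_j})\), so the three rules above apply to it. If the sets are finite, the play ends at the pair \((u_0,u_1)\). If they are infinite, so is the play.

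We claim that every position has a rank. Suppose that, say, \((s_0,s_1,0)\) has none. Choose \(r_i\) with \(s_i\in U_{r_i}\), and \(k_0\) with \(r_i,s_i\subseteq m_{k_0}\) for both \(i\). Pick \(s'\neq s_0\) in \(U_{r_0}\cap[s_0,m_{k_0}]\), and \(k>k_0\) with \(s'\subseteq m_k\). The nonempty open rectangle
\[
(U_{r_0}\cap[s',m_k])\times(U_{r_1}\cap[s_1,m_k])
\]
contains a pair \((u_0,u_1)\in S\). Its play starts at \((s_0,s_1,0)\), so none of its positions has a rank. But the last one has rank \(0\), a contradiction.

Now consider the generics. The sets \(U_r\) form a maximal antichain, so \(G_i\) contains some \(U_{r_i}\subseteq O_i\). For all large \(k\), the set \(U_{r_i}\cap[x_i\cap m_k,m_k]\) is in \(G_i\). By (a) it follows that \(x_i\cap m_k\in U_{r_i}\), and by (b) that \(A(x_i\cap m_k,m_k)\in G_i\). Thus \((x_0,x_1)\) has an infinite play, along which the ranks decrease until a position of rank \(0\) is reached. By the first rule, the witness for that position lies in \(G_0\times G_1\). So \(G_0\times G_1\) meets \(D\).
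\end{proof}

If \(M\) satisfies CH or Martin's axiom, then any two generics for this poset amalgamate, while by Theorem~\ref{thm:unbounded} some three do not. Since PFA implies both PID and Martin's axiom, the number three in Corollary~\ref{cor:pid} cannot be lowered.

\subsection{A model with no ccc example}
We use Laflamme's trichotomy (\cite{Laf92}; see also \cite[Section 9]{Bla10}). Assume \(\mathfrak u<\mathfrak g\), and let \(\cS\) be a nonempty family of infinite subsets of \(\omega\), closed under supersets and finite changes. Then there is a finite-to-one \(f\colon\omega\to\omega\) such that \(f(\cS)=\{Y:f^{-1}[Y]\in\cS\}\) is the cofinite filter, a nonprincipal ultrafilter, or the family of all infinite sets.

\begin{theorem}\label{thm:noccc}
If PID and \(\mathfrak u<\mathfrak g\) hold, then no atomless ccc poset has automatic mutual genericity. These hypotheses are consistent relative to a supercompact cardinal.
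\end{theorem}

\begin{proof}
Let \(\P\) be atomless and ccc. We may restrict \(\P\) to a cone, since cones inherit automatic mutual genericity. The constructions of Section~\ref{sec:coding} need only an enumeration of the relevant dense sets. They can therefore be carried out over \(V\) in an extension by \(\Coll(\omega,\lambda)\), for a large regular \(\lambda\).

If \(\P\) adds no unbounded real, then by PID its completion is a Maharam algebra. Theorem~\ref{thm:maharam} gives two generics that together code a real collapsing \(\lambda\). They can be neither equal nor mutually generic.

Otherwise we may assume that \(\P\) has a patient name \(\dot X\) for a subset of \(\omega\). Let \(S(p)\) be the infinite set of those \(n\) such that some \(q\leq p\) forces \(n\in\dot X\). Let \(\cS\) consist of the sets that almost include some \(S(p)\), and take \(f\) as in the trichotomy. If \(S(p)\cap S(q)\) is finite, then \(p\) and \(q\) are incompatible. As there are uncountable almost disjoint families and \(\P\) is ccc, \(f(\cS)\) does not contain all infinite sets. So it is a filter, and \(f[S(p)]\cap f[S(q)]\) is infinite for all \(p\) and \(q\). By density, \(f[X_0]\cap f[X_1]\) is infinite whenever \(X_0\) and \(X_1\) are mutually generic interpretations of \(\dot X\).

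On the other hand, build two generics by taking turns alternately. At step \(m\), choose \(\xi_m\) so large that every value of \(f\) from \(\xi_m\) on exceeds every value of \(f\) below the current numbers \(\beta(p_0)\) and \(\beta(p_1)\). An element \(a\) of \(X_{i_m}\cap[\xi_m,\xi_{m+2})\) is less than the number \(\beta(p_{i_m})\) current at step \(m+1\). Hence \(f(a)<f(b)\) for all \(b\geq\xi_{m+1}\). It follows that \(f[X_0]\cap f[X_1]\) is finite. The two generics are therefore distinct and not mutually generic.

For the consistency statement, assume CH and let \(\kappa\) be supercompact with a Laver function \(\ell\). Iterate for \(\kappa\) steps with countable support. At stage \(\alpha\), use \(\ell(\alpha)\) if it names a proper poset that adds no reals, and use Miller forcing otherwise. The usual consistency proof for PFA \cite[Chapter 31]{Jec03} shows that the extension \(V[G]\) satisfies \(\cont=\kappa=\aleph_2\) and the forcing axiom for proper posets that add no reals. The posets used in \cite{Tod00} to derive PID are of this kind, so PID holds. All the iterands are proper and preserve P-points, and therefore so does the iteration \cite{BS87,BS89}. Thus \(\mathfrak u=\aleph_1\).

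The computation of \(\mathfrak g\) is that of \cite{Bla89}. Let \(\mathcal G_\xi\), for \(\xi<\omega_1\), be groupwise dense in \(V[G]\). By the \(\kappa\)-cc, for all inaccessible \(\alpha\) in some club, each \(\mathcal G_\xi\cap V[G_\alpha]\) belongs to \(V[G_\alpha]\) and is groupwise dense there. Miller forcing is used at stationarily many inaccessible stages, and hence at some such \(\alpha\). It adds an infinite set that is almost included in a member of every groupwise dense family of \(V[G_\alpha]\) \cite{Bla89}. This set belongs to all the \(\mathcal G_\xi\). So \(\mathfrak g=\aleph_2\).
\end{proof}

A model giving a positive answer to Question~\ref{q:Hamkins} is constrained from two sides. By Theorems~\ref{thm:prikry} and~\ref{thm:centred}, it has no inaccessible limit of measurables and satisfies \(\min(\mathfrak d,\mathfrak r)<\cont\). It must also be far from \(L\), since \(\square_\lambda\) and \(2^\lambda=\lambda^+\) for a single singular \(\lambda\) yield a free \(\lambda^+\)-Suslin tree \cite{BR17}. We do not know how far the large cardinal hypothesis can be reduced.

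\begin{question}
Does the existence of one measurable cardinal imply that some atomless poset has automatic mutual genericity?
\end{question}

\end{document}
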